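\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cbar}{\bar c}
\newcommand{\Ex}[1]{\langle #1\rangle}
\newcommand{\Lag}{\mathcal L}

\begin{document}
\title{A Short Proof of the Phase Transitions of the\\ Additive Uniform Noise Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does the curvature of the cost decide whether the optimal input of a uniform noise channel is discrete? Stapmanns et al.\ showed that, under a peak amplitude constraint and an active cost constraint, a concave cost gives a discrete input, whereas a strictly convex cost gives an input of full support. We derive all cases of their theorem, including the masses and the thresholds at which mass points vanish, from one product formula for the tail of the input. Their induction over the thresholds is replaced by one use of the intermediate value theorem. For convex costs, the same formula gives the optimal input and the capacity explicitly. We also show that convexity on a subinterval alone does not place that subinterval in the support, and we prove what remains true in that situation.
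\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} input that achieves the capacity of a channel \cite{shannon} is rarely known explicitly. Smith \cite{smith} proved that it is discrete for Gaussian noise under a peak amplitude (PA) constraint, and criteria for other noise laws were given in \cite{tchamkerten,fahs}. For uniform noise, more can be said. Oettli \cite{oettli} found the optimal input under the PA constraint alone. Stapmanns et al.\ \cite{isit,source} added an average cost constraint and discovered a transition from discrete to full support as the cost turns from concave to convex. More recently, Zhang \cite{zhang} solved the problem with an average power constraint and no PA constraint, where the optimal input has a density.

How much work does this transition require? The longest part of \cite{source} concerns concave costs when the input range is not a multiple of the noise width. It is an induction on the number of mass points that have vanished. Each step proves that the other masses stay positive and follows Smith's inequality at the vanished point as the Lagrange multiplier varies. Here we fix the multiplier and write the tail function of a candidate input as a product. The candidate is optimal as soon as this product is nonincreasing and a contact condition holds. For a convex cost, every factor is nonincreasing. For a concave cost, we first lower the cost at the points that are to vanish, which builds Smith's inequality into the construction.

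Several ingredients are borrowed. The positions of the mass points are Oettli's. The Boltzmann form of the masses and the equation for the thresholds come from \cite{source}. Optimality is certified by a standard divergence identity \cite{topsoe}. The closest method is that of Zhang \cite{zhang}, who, for a quadratic cost, normalizes a Boltzmann weight along each translate of the noise lattice and recovers the input by summing translates of the output density. What we add is the product formula and the choice of the lowered cost. No result of these papers is assumed in the proofs.

\section{Problem statement}

We measure the input in units of the noise width, so that
\[
Y=X+N,\qquad X\in[0,r],\qquad N\sim\mathrm{Uniform}[0,1),
\]
with $r>0$ and $N$ independent of $X$. The setting of \cite{source}, with $X\in[0,1]$ and noise on $(-b,b)$, corresponds to $r=1/(2b)$. Positions there are ours divided by $r$; masses, costs and multipliers are the same.

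An \emph{input} is a probability measure $P$ on $[0,r]$. We write $\Ex{\cdot}_P$ for its expectation and $T(x)=P(X>x)$ for its tail. The output density $p$ vanishes outside $[0,r+1)$, and $p$ and $T$ determine each other:
\begin{equation}\label{eq:pT}
p(y)=T(y-1)-T(y),\qquad T(x)=\sum_{j\ge1}p(x+j).
\end{equation}
The noise has differential entropy zero, so the mutual information is $I(P)=-\int p\log p$, in nats.

\begin{assumption}[Cost function]
The cost $c:[0,r]\to[0,1]$ is continuous and strictly increasing, with $c(0)=0$ and $c(r)=1$.
\end{assumption}

\begin{definition}
For a budget $\cbar\ge0$ and a multiplier $\lambda\ge0$, let
\[
C(\cbar)=\sup\{I(P):\Ex{c}_P\le\cbar\},\qquad
\Lag_\lambda(P)=I(P)-\lambda\Ex{c}_P .
\]
An input that attains the supremum is called capacity-achieving.
\end{definition}

\section{Results}

\subsection{Capacity-achieving input distribution}

We begin with two lemmas. The first is the usual reduction to a fixed multiplier.

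\begin{lemma}[Uniqueness and the multiplier]\label{lem:mult}
Each $\Lag_\lambda$ has a unique maximizer $P_\lambda$, and each $\cbar>0$ has a unique capacity-achieving input $P^*$. Put $\cbar^*=\Ex{c}_{P_0}$. If $\cbar\ge\cbar^*$, then $P^*=P_0$. Otherwise $P^*=P_{\lambda^*}$ for some $\lambda^*>0$, and $\Ex{c}_{P^*}=\cbar$.
\end{lemma}

\begin{IEEEproof}
The inputs form a weakly compact convex set. Weak convergence makes the output densities, which lie in $[0,1]$, converge almost everywhere. Hence $I$ is continuous, as is $\Ex{c}$. By \eqref{eq:pT}, $I$ is strictly concave. This gives existence and uniqueness, and settles $\cbar\ge\cbar^*$.

Let $0<\cbar<\cbar^*$. The function $C$ is concave and nondecreasing, so it has a supergradient $\lambda^*\ge0$ at $\cbar$. For every input $Q$,
\[
\Lag_{\lambda^*}(Q)\le C(\Ex{c}_Q)-\lambda^*\Ex{c}_Q\le C(\cbar)-\lambda^*\cbar\le\Lag_{\lambda^*}(P^*).
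\]
Thus $P^*=P_{\lambda^*}$, and $\lambda^*>0$ because $P_0$ exceeds the budget. Taking $Q=P^*$ makes the last inequality an equality, so $\Ex{c}_{P^*}=\cbar$.
\end{IEEEproof}

The second lemma identifies $P_\lambda$ by means of the following construction.

\begin{definition}\label{def:ZT}
An \emph{effective cost} is a function $g\le c$ on $[0,r]$ of the form $g(x)=\int_0^x g'$, where $g':[0,r)\to[0,\infty)$ is integrable and right-continuous. Given $g$ and $\lambda\ge0$, put $Z=1$ on $[r,\infty)$ and $T=1$ on $(-\infty,0)$, and define
\begin{align}
Z(x)&=1+e^{-\lambda g'(x)}Z(x+1), && 0\le x<r,\label{eq:Z}\\
T(x)&=\prod_{j=0}^{\lfloor x\rfloor}\Bigl(1-\frac1{Z(x-j)}\Bigr), && x\ge0.\label{eq:T}
\end{align}
\end{definition}

This $T$ is right-continuous, positive for $x<r$ and zero for $x\ge r$. It is therefore the tail of an input whenever it is nonincreasing. Whether or not it is, we define $p$ by the first identity in \eqref{eq:pT}, and the second then holds as well. For $y\ge0$, \eqref{eq:T} gives $p(y)=T(y-1)/Z(y)$ and $T(y)=(Z(y)-1)\,p(y)$. With \eqref{eq:Z}, this yields
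\begin{equation}\label{eq:gibbs}
p(u)=\frac1{Z(u)}\quad(0\le u<1),\qquad
p(x+1)=e^{-\lambda g'(x)}\,p(x)\quad(0\le x<r).
\end{equation}
So along each progression $u,u+1,\dots$, the values of $p$ form a Boltzmann distribution with partition function $Z(u)$.

\begin{lemma}[Optimality of the product]\label{lem:opt}
Suppose that $T$ in \eqref{eq:T} is nonincreasing, and that $g=c$ on the support of the input $P$ with this tail. Then $P=P_\lambda$, and $\Lag_\lambda(P)=\int_0^1\log Z(u)\,du$.
\end{lemma}

\begin{IEEEproof}
Since $1\le Z\le r+2$ and $g'$ is integrable, \eqref{eq:gibbs} shows that $\log p$ is integrable on $[0,r+1]$. It also shows that, for $x\in[0,r]$,
\[
i(x):=-\int_x^{x+1}\log p(y)\,dy=i(0)+\int_0^x\log\frac{p(y)}{p(y+1)}\,dy=i(0)+\lambda g(x),
\]
where $i(0)=\int_0^1\log Z$. If $Q$ is any input and $q$ its output density, then $\Ex{i}_Q=-\int q\log p$ by Fubini's theorem. Hence
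\[
\Lag_\lambda(Q)=i(0)-D(q\,\|\,p)-\lambda\Ex{c-g}_Q ,
\]
where $D$ is the relative entropy. Both subtracted terms are nonnegative, and both vanish for $Q=P$.
\end{IEEEproof}

\begin{notation}
Let $n=\lfloor r\rfloor+1$, $\rho=r-\lfloor r\rfloor$ and $[l]=\{1,\dots,l\}$. For $j\in[n]$, put
\[
x_j=j-1\quad\text{if }r\in\mathbb N,\qquad\qquad
x_{2j-1}=j-1,\quad x_{2j}=j-1+\rho\quad\text{if }r\notin\mathbb N .
\]
Let $S_0$ be the set of these points, $c_j=c(x_j)$, and $m_j$ the mass at $x_j$. For $r\notin\mathbb N$ and $0\le k\le n-1$, let $S_k=S_0\setminus\{x_2,x_4,\dots,x_{2k}\}$. With $m_0=m_{2n+1}=0$, the combined masses are
\[
\hat m_j=m_{2j-2}+m_{2j-1}\quad(j\in[n+1]),\qquad \bar m_j=m_{2j-1}+m_{2j}\quad(j\in[n]).
\]
They determine the masses through $m_{2j}=\sum_{l\le j}(\bar m_l-\hat m_l)$ and $m_{2j-1}=\bar m_j-m_{2j}$. The chord slopes of $c$ and their partial sums are
\[
\hat s_j=\frac{c_{2j}-c_{2j-1}}{\rho},\qquad
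\bar s_j=\frac{c_{2j+1}-c_{2j}}{1-\rho},\qquad
\hat d^{\,k}_j=\sum_{l=k+1}^{j-1}\hat s_l,\qquad
\bar d^{\,k}_j=\sum_{l=k+1}^{j-1}\bar s_l ,
\]
where $\hat s_j$ is defined for $j\in[n]$ and $\bar s_j$ for $j\in[n-1]$.
\end{notation}

\begin{theorem}[Main theorem of \cite{source}]\label{thm:main}
Let $S$ be the support of the capacity-achieving input $P^*$.
\begin{enumerate}
\item[I.] (Oettli \cite{oettli}) If $\cbar\ge\cbar^*$, then $S=S_0$. For $r\in\mathbb N$, all masses equal $1/n$. For $r\notin\mathbb N$,
\[
m_{2j-1}=\frac{n+1-j}{n(n+1)},\qquad m_{2j}=\frac{j}{n(n+1)},\qquad j\in[n].
\]
\end{enumerate}
In the other cases, $0<\cbar<\cbar^*$, the budget is met with equality, and $\lambda^*>0$ is the multiplier of Lemma~\ref{lem:mult}.
\begin{enumerate}
\item[IIa.] If $c$ is concave and $r\in\mathbb N$, then $S=S_0$ and $m_j=e^{-\lambda^*c_j}/\sum_{l=1}^ne^{-\lambda^*c_l}$.
\item[IIb.] If $c$ is concave and $r\notin\mathbb N$, then $S=S_k$ for some $0\le k\le n-1$, and
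\begin{equation}\label{eq:masses}
m_{2j-1}=\frac{e^{-\lambda^*c_{2j-1}}}{z}\quad(j\le k),\qquad
\hat m_j=\frac{e^{-\lambda^*\hat d^{\,k}_j}}{\hat z},\quad
\bar m_j=\frac{e^{-\lambda^*\bar d^{\,k}_j}}{\bar z}\quad(j>k).
\end{equation}
The constants $z,\hat z,\bar z$ make these three families sum to $m^<$, $m^>$ and $m^>$, respectively, where $m^<=P^*(X<k)$ and $m^>=1-m^<$. If $c$ is strictly concave, there are thresholds
\[
0=\theta_{n-1}<\theta_{n-2}<\dots<\theta_0<\theta_{-1}=\cbar^*
\]
such that $S=S_k$ for $\cbar\in(\theta_k,\theta_{k-1}]$. If $c$ is linear, then $S=S_0$ for every $\cbar$.
\item[III.] If $c$ is convex, then the tail of $P^*$ is \eqref{eq:T} with $g=c$ and $\lambda=\lambda^*$. Every interval $G$ of positive length on which $c$ is strictly convex is contained in $S$. In particular, $S=[0,r]$ if $c$ is strictly convex on $[0,r]$.
\end{enumerate}
\end{theorem}

\begin{remark}
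The formula in Case III is new, and differentiability of $c$ is not needed. Two points in the wording of \cite{source} require correction. First, the thresholds are stated there for linear costs too, although its Appendix C observes that no mass then vanishes. Second, Case III is stated there with no condition on $c$ outside $G$. Read in that way it is false; Proposition~\ref{prop:local} gives a counterexample and the valid statement.
\end{remark}

By Lemma~\ref{lem:mult}, we have to find $P_0$ in Case I, and $P_\lambda$ for each $\lambda>0$ in the other cases. Each proof chooses $g$ and checks the hypotheses of Lemma~\ref{lem:opt}.

\begin{IEEEproof}[Proof of Case I]
The cost does not enter $\Lag_0$, so we may take $g=c$ linear. By \eqref{eq:Z} and \eqref{eq:gibbs} with $\lambda=0$, the function $p$ is $1$-periodic on $[0,r+1)$, equal to $1/(n+1)$ on $[0,\rho)$ and to $1/n$ on $[\rho,1)$. By \eqref{eq:pT}, for $j\in[n]$,
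\[
T=\frac{n+1-j}{n+1}\ \text{ on }[j-1,j-1+\rho),\qquad T=\frac{n-j}{n}\ \text{ on }[j-1+\rho,j).
\]
The downward jumps of this step function are the stated masses, which are positive.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Case IIa]
Let $g$ interpolate $c$ linearly between the integers. By concavity, $g\le c$. The functions $Z$ and $T$ are constant on each $[j-1,j)$, so $T$ is a step function that falls by $m_j=p(j-1)>0$ at $x_j=j-1$. Lemma~\ref{lem:opt} applies, and \eqref{eq:gibbs} gives $m_{j+1}=e^{-\lambda(c_{j+1}-c_j)}m_j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Case IIb]
We take $g$ linear between neighboring points of $S_0$, with slope $\hat\sigma_j$ on $[x_{2j-1},x_{2j}]$ and slope $\bar\sigma_j$ on $[x_{2j},x_{2j+1}]$. Then $Z$ is constant on $[j-1,j-1+\rho)$ and on $[j-1+\rho,j)$, with values that we call $\hat Z_j$ and $\bar Z_j$. The function $T$ is constant on the same intervals. Let $m_j$ be its downward jump at $x_j$, whose sign is not yet known. Then $p$ takes the values $\hat m_j$ and $\bar m_j$ on these intervals, and \eqref{eq:Z} and \eqref{eq:gibbs} read
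\begin{equation}\label{eq:rec}
\begin{aligned}
\hat Z_j&=1+e^{-\lambda\hat\sigma_j}\hat Z_{j+1},& \hat Z_{n+1}&=1,&\qquad
\hat m_{j+1}&=e^{-\lambda\hat\sigma_j}\hat m_j,& \hat m_1&=1/\hat Z_1,\\
\bar Z_j&=1+e^{-\lambda\bar\sigma_j}\bar Z_{j+1},& \bar Z_{n}&=1,&
\bar m_{j+1}&=e^{-\lambda\bar\sigma_j}\bar m_j,& \bar m_1&=1/\bar Z_1 .
\end{aligned}
\end{equation}

\emph{Step A (the effective cost).} Let $\hat Z^0_j,\bar Z^0_j$ be the values obtained when $g$ interpolates $c$ on $S_0$, that is, from the slopes $\hat s_j,\bar s_j$. Let $k=k(\lambda)$ be the largest $j\in[n]$ with $\hat Z^0_j\le\bar Z^0_j$, or $k=0$ if there is none. Since $\hat Z^0_n>1=\bar Z^0_n$, we have $k<n$. We choose $g$, equal to $c$ on $S_k$, so that
\begin{equation}\label{eq:order}
\hat Z_j=\bar Z_j\quad(j\le k),\qquad \hat Z_j>\bar Z_j\quad(k<j\le n).
\end{equation}
For $k=0$, the interpolation does this. For $k\ge1$, let $g=c$ on $S_k$, and let $g$ be linear on $[j-1,j]$ for each $j<k$. Only the value $g(x_{2k})$ is left, and we let it range from $(1-\rho)c_{2k-1}+\rho c_{2k+1}$ up to $c_{2k}$. The slopes with $j>k$ are still $\hat s_j,\bar s_j$, so the second part of \eqref{eq:order} holds by the choice of $k$.

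At the lower end of the range, $\hat\sigma_k=\bar\sigma_k$, and so $\hat Z_k>\bar Z_k$ by \eqref{eq:rec}. At the upper end, $\hat Z_k=\hat Z^0_k\le\bar Z^0_k=\bar Z_k$. Some value in the range therefore gives $\hat Z_k=\bar Z_k$. This equality passes to all $j<k$, because $\hat\sigma_j=\bar\sigma_j$ there.

For every $k$, the concavity and monotonicity of $c$ ensure that $g\le c$, that all slopes are positive, and that $\hat\sigma_j\ge\bar\sigma_j$ for $j\in[n-1]$.

\emph{Step B (the masses).} Computing the even jumps of $T$ from \eqref{eq:T} and the odd jumps from \eqref{eq:pT} gives
\[
m_{2j}=\prod_{l=1}^{j}\Bigl(1-\frac1{\hat Z_l}\Bigr)-\prod_{l=1}^{j}\Bigl(1-\frac1{\bar Z_l}\Bigr),
\qquad
m_{2j-1}=\sum_{l=j}^{n}(\bar m_l-\hat m_{l+1}).
\]
By \eqref{eq:order}, $m_{2j}$ is zero for $j\le k$ and positive for $j>k$. Next, $\hat Z_1\ge\bar Z_1$ and $\hat\sigma_l\ge\bar\sigma_l$ give $\bar m_l\ge\hat m_l>\hat m_{l+1}$ by \eqref{eq:rec}. Hence every $m_{2j-1}$ is positive. So $T$ is the tail of an input with support $S_k$, and by Lemma~\ref{lem:opt} this input is $P_\lambda$.

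The formulas \eqref{eq:masses} are now \eqref{eq:rec}. Indeed, $m_{2j-1}=\bar m_j$ for $j\le k$, and $\bar\sigma_j=c_{2j+1}-c_{2j-1}$ for $j<k$, while the slopes with $j>k$ are $\hat s_j,\bar s_j$. The normalizations hold because $m_{2k}=0$.

\emph{Step C (the thresholds).} For $0\le k\le n-2$, unrolling \eqref{eq:rec} gives $\hat Z^0_{k+1}=\sum_{j=k+1}^{n+1}e^{-\lambda\hat d_j}$ and $\bar Z^0_{k+1}=\sum_{j=k+1}^{n}e^{-\lambda\bar d_j}$, where we drop the superscript $k$. Therefore
\begin{equation}\label{eq:thr}
e^{\lambda\hat d_{n+1}}\bigl(\hat Z^0_{k+1}-\bar Z^0_{k+1}\bigr)
=1-\sum_{j=k+2}^{n}e^{\lambda(\hat d_{n+1}-\hat d_j)}\bigl(e^{\lambda(\hat d_j-\bar d_j)}-1\bigr).
\end{equation}
If $c$ is linear, the right side equals $1$, so $k(\lambda)=0$ for all $\lambda$.

If $c$ is strictly concave, then $\hat d_{n+1}>\hat d_j>\bar d_j$ in each term. The right side of \eqref{eq:thr} then decreases strictly from $1$ to $-\infty$, and has a single zero $\lambda_k>0$. For $k\ge1$, at $\lambda=\lambda_{k-1}$ we have $e^{-\lambda\hat s_k}\hat Z^0_{k+1}=e^{-\lambda\bar s_k}\bar Z^0_{k+1}$. As $\hat s_k>\bar s_k$, this forces $\hat Z^0_{k+1}>\bar Z^0_{k+1}$, so $\lambda_{k-1}<\lambda_k$. With $\lambda_{-1}=0$ and $\lambda_{n-1}=\infty$, it follows that $k(\lambda)=k$ exactly when $\lambda_{k-1}\le\lambda<\lambda_k$.

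It remains to pass from $\lambda$ to the cost $\kappa(\lambda)=\Ex{c}_{P_\lambda}$, which is positive. The inputs $P_\lambda$, $\lambda\ge0$, are distinct, since $\hat m_{n+1}/\hat m_n=e^{-\lambda\hat s_n}$. For $\lambda<\mu$, adding $\Lag_\lambda(P_\lambda)>\Lag_\lambda(P_\mu)$ and $\Lag_\mu(P_\mu)>\Lag_\mu(P_\lambda)$ thus gives $\kappa(\lambda)>\kappa(\mu)$. Since $\kappa(0)=\cbar^*$ and $\kappa(\lambda^*)=\cbar$, the numbers $\theta_k=\kappa(\lambda_k)$, $0\le k\le n-2$, are the required thresholds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Case III]
Take $g=c$, with $c'$ the right derivative. Put $w=e^{-\lambda c'}$ on $[0,r)$ and $w=0$ on $[r,\infty)$. By convexity $w$ is nonincreasing, and so is
\[
Z(x)=1+w(x)+w(x)w(x+1)+\cdots .
\]
Hence the function $f$ that equals $1$ on $(-\infty,0)$ and $1-1/Z$ on $[0,\infty)$ is nonnegative and nonincreasing. The same is then true of $T(x)=\prod_{j\ge0}f(x-j)$, and Lemma~\ref{lem:opt} applies. In the interior of $G$, the functions $w$, $Z$ and $f$ decrease strictly, and all factors of $T$ are positive. So $T$ decreases strictly there, and $G\subseteq S$ because $S$ is closed.
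\end{IEEEproof}

Finally, we consider a cost that is only assumed convex on $G$.

\begin{proposition}[Convexity on a subinterval]\label{prop:local}
Let $0<\cbar<\cbar^*$, and let $c$ be strictly convex on a closed interval $G\subseteq[0,r]$.
\begin{enumerate}
\item The set $S\cap G$ can be empty, even for a polynomial cost.
\item The set $S\cap G$ is an interval, possibly empty or a single point. Thus $G\subseteq S$ if and only if both endpoints of $G$ lie in $S$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For 1), take $r=1$ and $c(x)=x+x^2(1-x)^2$. Then $c'\ge1/2$ on $[0,1]$, and $c''=2-12x+12x^2>0$ on $G=[1/10,1/5]$. The proof of Case IIa used concavity only to obtain $g\le c$, and here $g(x)=x\le c(x)$. Hence $S=\{0,1\}$ for every $\cbar>0$. Part 2) is what the argument for Case III in \cite{source} establishes; the Appendix gives a short version of it.
\end{IEEEproof}

\subsection{Capacity}

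Write $H$ for the entropy of a probability vector. The discrete formulas below are those of \cite{source}. The first formula also covers convex costs.

\begin{corollary}
In every case of Theorem~\ref{thm:main}, with $\lambda^*=0$ in Case I and with $Z$ built from $\lambda^*$ and the $g$ chosen in the proof,
\[
C(\cbar)=\lambda^*\cbar+\int_0^1\log Z(u)\,du .
\]
In Cases I and II, this equals $H(m)$ if $r\in\mathbb N$, and $\rho H(\hat m)+(1-\rho)H(\bar m)$ if $r\notin\mathbb N$.
\end{corollary}

\begin{IEEEproof}
The first formula combines Lemmas~\ref{lem:mult} and~\ref{lem:opt}. For the others, integrate $-p\log p$ over the steps of $p$.
\end{IEEEproof}

\subsection{Discussion}

The values $p(u),p(u+1),\dots$ are the law of the quantized input $\lceil X-u\rceil$. So $I(P)$ is the entropy of a quantizer with a uniform dither $u$, a known identity \cite{zamir}. Definition~\ref{def:ZT} optimizes this law for each $u$ separately, and the only question is whether the resulting laws fit together into a monotone tail. A convex cost makes them fit, and its curvature spreads mass between the points of $S_0$. A strictly concave cost pushes the tail in the wrong direction between these points, so the optimal tail is flat there.

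The simplest example is $r\le1$ with a convex cost. Then \eqref{eq:T} has one factor, and
\[
P^*(X>x)=\frac{1}{1+e^{\lambda^*c'(x)}},\qquad 0\le x<r .
\]

Lemma~\ref{lem:opt} assumes nothing about curvature. For costs with both convex and concave parts, it would therefore suffice to find a suitable $g$. We have not determined one in general.

\appendix[Proof of Part 2) of Proposition~\ref{prop:local}]

Let $\lambda=\lambda^*$ and $P=P_\lambda$, with tail $T$ and output density $p$, and let $i(x)=-\int_x^{x+1}\log p\in[0,\infty]$. We first derive Smith's conditions \cite{smith} for this channel. Fix $x\in[0,r]$, and let $p_\epsilon$ be the output density of $Q_\epsilon=(1-\epsilon)P+\epsilon\delta_x$. Since $-\int p\log p_\epsilon\ge I(P)$,
\[
\Lag_\lambda(P)\ge\Lag_\lambda(Q_\epsilon)\ge(1-\epsilon)\Lag_\lambda(P)+\epsilon\Bigl(-\int_x^{x+1}\log p_\epsilon-\lambda c(x)\Bigr).
\]
Rearranging, dividing by $\epsilon$ and letting $\epsilon\to0$ gives $i(x)-\lambda c(x)\le\Lag_\lambda(P)$, by Fatou's lemma. In particular, $\log p$ is integrable on $[0,r+1]$. So $i$ is absolutely continuous, with $i'(x)=\log p(x)-\log p(x+1)$ almost everywhere. As $\Ex{i-\lambda c}_P=\Lag_\lambda(P)$, the continuous function $i-\lambda c$ attains its maximum at every point of $S$.

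If $S\cap G$ is not an interval, there are $a<a'$ in $S\cap G$ with no point of $S$ between them. On $(a,a')$ the tail $T$ is constant. By \eqref{eq:pT}, $p(x)$ is then nonincreasing and $p(x+1)$ is nondecreasing there. Hence $i$ is concave on $[a,a']$, and $i-\lambda c$ is strictly concave. Such a function cannot be maximal at both $a$ and $a'$. \hfill$\blacksquare$

\begin{thebibliography}{10}

\bibitem{shannon}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, no.~3, pp. 379--423, 1948.

\bibitem{smith}
J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, pp. 203--219, 1971.

\bibitem{tchamkerten}
A.~Tchamkerten, ``On the discreteness of capacity-achieving distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp. 2773--2778, 2004.

\bibitem{fahs}
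J.~Fahs and I.~Abou-Faycal, ``On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp. 1178--1198, 2018.

\bibitem{oettli}
W.~Oettli, ``Capacity-achieving input distributions for some amplitude-limited channels with additive noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~3, pp. 372--374, 1974.

\bibitem{isit}
J.~Stapmanns, C.~Dias, L.~Eilers, and J.-P. Pfister, ``Capacity-achieving input distribution of the additive uniform noise channel with peak amplitude and cost constraint,'' arXiv:2501.16145, 2025.

\bibitem{source}
J.~Stapmanns, L.~Eilers, C.~Dias, T.~K\"uhn, and J.-P. Pfister, ``Phase transitions of the additive uniform noise channel with peak amplitude and cost constraint,'' arXiv:2510.12427, 2025.

\bibitem{zhang}
Y.~Zhang, ``Capacity of uniform noise channels under average input power constraints,'' arXiv:2607.14352, 2026.

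\bibitem{topsoe}
F.~Tops{\o}e, ``An information theoretical identity and a problem involving capacity,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, pp. 291--292, 1967.

\bibitem{zamir}
R.~Zamir and M.~Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~2, pp. 428--436, 1992.

\end{thebibliography}

\end{document}
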